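\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newcommand{\uh}{\upharpoonright}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}

\title{Sparse digraphs of prescribed size and dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Joó constructed, for every infinite cardinal $\kappa$ and $n<\omega$, a digraph of size $2^\kappa$ and dichromatic number greater than $\kappa$ in which all directed cycles have length at least $n$. He asked if the size can equal the dichromatic number. We show that both can be any infinite cardinal $\kappa$, while the dichromatic numbers of the finite subdigraphs grow more slowly than a prescribed iterated logarithm. For $\kappa\leq 2^{\aleph_0}$ we make this growth arbitrarily slow in ZFC, which was previously known only to be consistent. For $\kappa=\aleph_1$ we also ensure that every acyclic set is countable. The bound $2^{\aleph_0}$ is sharp: arbitrarily slow growth is impossible for $\kappa=(2^{\aleph_0})^+$.
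\end{abstract}

\section{Introduction}
\subsection{Background}
The dichromatic number $\chi(D)$ of a digraph $D$, defined by V. Neumann-Lara \cite{NL}, is the least number of acyclic sets that cover $V(D)$. An uncountably chromatic graph always contains a $4$-cycle \cite{EH}, but digraphs behave differently. D. T. Soukup forced digraphs on $\omega_1$ that omit all short directed cycles although every uncountable set spans a directed cycle (Theorem 3.5 of \cite{So}). A. Joó then found examples with large dichromatic number in ZFC.

\begin{thm}[A. Joó \cite{J1}]\label{joo}
If $\kappa$ is an infinite cardinal and $n<\omega$, then some digraph $D$ of size $2^\kappa$ has $\chi(D)\geq\kappa^+$ and no directed cycle shorter than $n$.
\end{thm}

He asked whether the size and the dichromatic number can both be any given infinite $\kappa$, and for which $\kappa$ one can also exclude acyclic sets of size $\kappa$ (Questions 3.1 and 3.2 of \cite{J1}).

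Omitting short directed cycles means that small subdigraphs are $1$-colourable. It is natural to impose such a condition for every number of colours at once. For $f:\omega\to\omega$, call $D$ \emph{$f$-sparse} if for every $k\geq1$ there is a $k$-colouring of $V(D)$ with no monochromatic directed cycle shorter than $f(k)$. Such a digraph has no directed cycle shorter than $f(1)$, and
\begin{equation}\tag{$*_f$}
\text{for all $k\geq 1$, each subdigraph with fewer than $f(k)$ vertices has dichromatic number at most $k$.}
\end{equation}
Soukup forced $f$-sparse digraphs of size and dichromatic number $\aleph_1$ (Theorem 3.7 of \cite{So}). The strongest earlier results that we know of are the following.

\begin{thm}[A. Joó \cite{J2}]\label{joo2}
For every $f$ there is an uncountably dichromatic digraph of size $2^{\aleph_0}$ satisfying $(*_f)$. It is consistent with arbitrarily large continuum that for every $f$ and every infinite $\kappa\leq 2^{\aleph_0}$ some digraph of size and dichromatic number $\kappa$ satisfies $(*_f)$.
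\end{thm}

For graphs, the corresponding problem goes back to Erdős, Hajnal and Szemerédi \cite{EHS}. C. Lambie-Hanson \cite{LH} solved it with graphs of size $2^{\aleph_1}$ and chromatic number $\aleph_1$.

We give Theorem \ref{joo} the optimal size for every $\kappa$, together with iterated logarithmic growth. We then prove the consistent statement of Theorem \ref{joo2} in ZFC and show that it fails at the first cardinal above the continuum. We also answer Question 3.2 of \cite{J1} positively at $\lambda^+$ whenever $\lambda^{<\lambda}=\lambda$.

Several of the tools are borrowed. Our digraphs on finite sequences are relatives of the Specker graphs of \cite{EH}. Walks on ordinals are due to S. Todorcevic \cite{To}. Cutting a club guessing sequence into blocks comes from \cite{LH}, and colouring by initial segments of reals comes from \cite{J2}. The negative result adapts to directed cycles the argument that P. Komjáth and S. Shelah gave for graphs in \cite{KS}.

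\subsection{Notation}
Digraphs have no loops and may have isolated vertices. We write $uv\in D$ if there is an edge from $u$ to $v$. The size of $D$ is $|V(D)|$, and $D[U]$ is the subdigraph spanned by $U$. Every closed directed walk contains a directed cycle. By compactness, $\chi(D)\leq k<\omega$ if this holds for all finite subdigraphs of $D$.

The set of functions from $A$ to $B$ is ${}^AB$. Concatenation and restriction of sequences are denoted by $s^\frown z$ and $s\uh\alpha$. If $r\neq r'$ have the same length, then $\Delta(r,r')$ is the first place where they differ. Increasing means strictly increasing, and $\log^{(j)}$ is the $j$ times iterated logarithm.

\section{Main results}

\begin{thm}\label{all}
For every infinite cardinal $\kappa$ and $n,j<\omega$ there is a digraph of size and dichromatic number $\kappa$ that has no directed cycle shorter than $n$ and whose $m$-vertex subdigraphs have dichromatic number $O(\log^{(j)}m)$.
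\end{thm}

\begin{thm}\label{walks}
Let $\lambda=\lambda^{<\lambda}$ be infinite and $n<\omega$. There is a digraph on $\lambda^+$ that has no directed cycle shorter than $n$ and no acyclic set of size $\lambda^+$. If $\lambda=\omega$, then it can be made $f$-sparse for any given $f$.
\end{thm}

\begin{thm}\label{slow}
An infinite cardinal $\kappa$ satisfies $\kappa\leq2^{\aleph_0}$ if and only if for every $f$ there is an $f$-sparse digraph of size and dichromatic number $\kappa$.
\end{thm}

Even the weaker property $(*_f)$ cannot always be attained at $(2^{\aleph_0})^+$.

\begin{thm}\label{bound}
There is an $F:\omega\to\omega$ with the following property. If $\lambda^{\aleph_0}=\lambda$ is infinite and $D$ has size and dichromatic number $\lambda^+$, then for all large enough $k$ some subdigraph of $D$ with at most $F(k)$ vertices has dichromatic number greater than $k$.
\end{thm}

\subsection{Arbitrary cardinals}
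Let $\kappa$ be regular and let $T$ be a set of increasing sequences from $\kappa$, all of the same finite length $L$. A sequence of length $L$ is \emph{$T$-large} if it belongs to $T$. A shorter sequence $s$ is $T$-large if $s^\frown\alpha$ is $T$-large for $\kappa$ many $\alpha$. We call $T$ \emph{full} if the empty sequence is $T$-large.

\begin{obs}\label{full}
\begin{enumerate}
\item[(i)] If the increasing sequences of length $L$ are divided into fewer than $\kappa$ classes, then some class is full.
\item[(ii)] Let $s$ be $T$-large of length $L-M$. Let $a^0,\dots,a^{N-1}\in{}^M\omega$ be increasing with pairwise disjoint ranges. Then there are $b^0,\dots,b^{N-1}$ such that $s^\frown b^p\in T$ for all $p<N$ and the map $a^p(i)\mapsto b^p(i)$ is increasing.
\end{enumerate}
\end{obs}

For (i), downward induction on the length shows that each increasing sequence is large for some class. For (ii), choose the ordinals $b^p(i)$ in the order of the numbers $a^p(i)$. Take each above all earlier ones, keeping $s^\frown(b^p\uh(i+1))$ large.

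For $N\geq2$ we will use the sequences $a^p(i):=iN+((p-i-1)\bmod N)$, where $p,i<N$. They are increasing and have disjoint ranges. With upper indices taken mod $N$,
\begin{equation}\label{cyc}
a^p(i)<a^{p+1}(i)\quad\text{whenever } i\neq p.
\end{equation}

Let $A,B\subseteq\omega$ be disjoint sets of the same finite size $w\geq1$. The type-graph $G(\alpha;A,B)$ has the $w$-element subsets of the ordinal $\alpha$ as vertices. Two of them, $x$ and $y$, are adjacent if some increasing map on $A\cup B$ takes $\{A,B\}$ to $\{x,y\}$. We need one fact about these graphs, from \cite{ALR} (see also \cite{AKRR}): \emph{for every $j$ there are such $A,B$ for which the chromatic number of $G(M;A,B)$ is $O(\log^{(j)}M)$ as $M<\omega$ tends to infinity.}

\begin{proof}[Proof of Theorem \ref{all}]
Fix $A,B,w$ as above for $j$, and an even $N\geq\max\{n,2\}$. The vertices of $D$ are the increasing sequences from $\kappa$ of length $N+w$. Let $uv\in D$ if
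\begin{itemize}
\item $u(i)<v(i)$ for all but at most one $i<N$, and
\item the sets of the last $w$ terms of $u$ and of $v$ are adjacent in $G(\kappa;A,B)$.
\end{itemize}
Along a directed cycle, each of the first $N$ coordinates fails to increase at some edge. An edge accounts for at most one such failure, so the cycle has length at least $N$. An $m$-vertex subdigraph involves at most $wm$ ordinals in its last $w$ coordinates. Its underlying graph therefore maps homomorphically to $G(wm;A,B)$, which gives the bound $O(\log^{(j)}m)$.

Suppose that $\kappa$ is regular and $V(D)$ is coloured with fewer than $\kappa$ colours. Some colour class is full. Extend $a^p$ by the numbers $N^2+N\alpha+p$, where $\alpha$ runs through $A$ if $p$ is even and through $B$ if $p$ is odd. By \eqref{cyc}, applying Observation \ref{full}(ii) to the extended sequences gives a directed cycle in that class. Thus $\chi(D)=\kappa$. If $\kappa$ is singular, then $D$ contains the corresponding digraph for each regular $\mu<\kappa$, so again $\chi(D)=\kappa$.
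\end{proof}

\subsection{Digraphs without large acyclic sets}
In this subsection $\lambda=\lambda^{<\lambda}$, so $\lambda$ is regular. For limit $\alpha<\lambda^+$ fix a club $C_\alpha\subseteq\alpha$ of order type $\cf(\alpha)$, and let $C_{\alpha+1}:=\{\alpha\}$. By diagonalization, fix $g_\alpha:\lambda\to\lambda$ for $\alpha<\lambda^+$ such that $\alpha<\beta$ implies $g_\alpha(\nu)<g_\beta(\nu)$ for all large enough $\nu$. Extend these functions by $g_\alpha(\lambda):=\alpha$.

For $\gamma<u<\lambda^+$, the \emph{walk} from $u$ to $\gamma$ is the sequence $u=u_0>u_1>\dots>u_k=\gamma$ with $u_{i+1}=\min(C_{u_i}\setminus\gamma)$. Its length is $k$. Put $m_b:=\max_{i\leq b}\otp(C_{u_i}\cap\gamma)<\lambda$ for $b<k$, and $m_k:=\lambda$. To every interval $[a,b)$ with $a<b\leq k$ we assign the ordinal
\[ \varphi^\gamma_{a,b}(u):=g_{u_a}(m_b). \]
In particular, $\varphi^\gamma_{a,k}(u)=u_a$.

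Call $u,v>\gamma$ \emph{$\gamma$-parallel} if their walks to $\gamma$ have the same length $k$ and $C_{u_i}\cap\gamma=C_{v_i}\cap\gamma$ for all $i<k$. This is an equivalence relation with at most $\lambda^{<\lambda}=\lambda$ classes. For $\gamma$-parallel $u,v$, say that $[a,b)$ \emph{rises} from $u$ to $v$ at $\gamma$ if $\varphi^\gamma_{a,b}(u)<\varphi^\gamma_{a,b}(v)$. Let $d_\gamma(u,v)$ be the largest number of pairwise disjoint such intervals. An interval that rises from $u$ to $w$ rises from $u$ to $v$ or from $v$ to $w$. Hence, inside each class,
\begin{equation}\label{tri}
d_\gamma(u,w)\leq d_\gamma(u,v)+d_\gamma(v,w).
\end{equation}

\begin{lem}\label{descent}
Let $u,v$ be $\delta$-parallel, with walks to $\delta$ of length $k$.
\begin{enumerate}
\item[(i)] If $\gamma<\delta$, then $u,v$ are $\gamma$-parallel and $d_\gamma(u,v)\leq d_\delta(u,v)+2$.
\item[(ii)] If $\cf(\delta)=\lambda$ and $\gamma<\delta$ is large enough, then the walks to $\gamma$ extend the walks to $\delta$. Moreover, $d_\gamma(u,v)=d_\delta(u,v)$, and this value is attained at $\gamma$ by subintervals of $[0,k)$.
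\end{enumerate}
\end{lem}
\begin{proof}
Let $u_i$ and $v_i$ be the terms of the walks to $\delta$.

(i) Let $j<k$ be least with $C_{u_j}\cap[\gamma,\delta)\neq\varnothing$, and let $j:=k-1$ if there is no such index. The walks to $\gamma$ start with $u_0,\dots,u_j$ and $v_0,\dots,v_j$ respectively, and coincide afterwards. So $u,v$ are $\gamma$-parallel, and no $[a,b)$ with $a>j$ rises at $\gamma$. For $i<j$ we have $C_{u_i}\cap\gamma=C_{u_i}\cap\delta$. Thus an interval $[a,b)$ with $b<j$ rises at $\gamma$ exactly if it rises at $\delta$. Every remaining interval contains $j-1$ or $j$, so a disjoint family has at most two of them.

(ii) Choose $\nu<\lambda$ such that, for all $a<k$ and $\nu\leq\mu\leq\lambda$, we have $g_{u_a}(\mu)<g_{v_a}(\mu)$ if and only if $u_a<v_a$. The sets $C_{u_i}\cap\delta$ for $i<k$ are bounded in $\delta$. Let $\gamma$ lie above all of them and satisfy $\otp(C_\delta\cap\gamma)\geq\nu$. Then the walks to $\gamma$ extend the walks to $\delta$. The ordinals $m_b$ with $b<k$ are the same for $\gamma$ as for $\delta$, and the later ones are at least $\nu$. Consequently $[a,b)$ rises at $\gamma$ if and only if $a<k$ and $[a,\min\{b,k\})$ rises at $\delta$.
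\end{proof}

For $1\leq n<\omega$ define a digraph $D_n$ on $\lambda^+$. Let $uv\in D_n$ if there is an $\varepsilon$ such that $u,v$ are $\varepsilon$-parallel,
\[ d_\varepsilon(u,v)\leq1\qquad\text{and}\qquad d_\varepsilon(v,u)\geq3n. \]
Clearly $D_1\supseteq D_2\supseteq\cdots$.

\begin{lem}\label{girth}
Every directed cycle of $D_n$ is longer than $n$.
\end{lem}
\begin{proof}
Choose a witness for each edge of a directed cycle of length $\ell$. Let $\varepsilon$ be the least of them, belonging to the edge $uv$. By Lemma \ref{descent}(i), all vertices of the cycle are $\varepsilon$-parallel and $d_\varepsilon\leq3$ on each edge. Applying \eqref{tri} to the path from $v$ to $u$ gives $3n\leq d_\varepsilon(v,u)\leq3(\ell-1)$.
\end{proof}

Say that a $\delta$-parallel pair $(x,y)$ has \emph{type $(p,q)$ at $\delta$} if $d_\delta(x,y)=p$ and $d_\delta(y,x)=q$. A \emph{$(p,q)$-family} is a sequence $\langle(x_\delta,y_\delta):\delta\in S\rangle$ in which $S\subseteq\lambda^+$ is a stationary set of ordinals of cofinality $\lambda$ and each $(x_\delta,y_\delta)$ has type $(p,q)$ at $\delta$.

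\begin{lem}\label{step}
Given a $(p,q)$-family, for every large enough $\varepsilon<\lambda^+$ there is an $S_\varepsilon\subseteq S$ of size $\lambda^+$ such that for all $\delta<\delta'$ in $S_\varepsilon$:
\begin{enumerate}
\item[(i)] $x_\delta,y_\delta<\delta'$;
\item[(ii)] $(x_\delta,y_{\delta'})$ has type $(p+1,q)$ at $\varepsilon$;
\item[(iii)] $(x_{\delta'},y_\delta)$ has type $(p,q+1)$ at $\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
By Fodor's lemma we may assume that, for a fixed $\eta$, Lemma \ref{descent}(ii) applies to $(x_\delta,y_\delta)$ and to $(y_\delta,x_\delta)$ at every $\gamma\in(\eta,\delta)$. Fix $\varepsilon>\eta$. Choose $S_\varepsilon\subseteq S\setminus(\varepsilon+1)$ of size $\lambda^+$ on which (i) holds and the following data are constant:
\begin{itemize}
\item the $\varepsilon$-parallel class of $y_\delta$, and hence the length $k$ of its walk to $\varepsilon$;
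\item the index $j<k$ at which $\delta$ occurs in this walk;
\item the values $\varphi^\varepsilon_{a,b}(y_\delta)$ for $a<b<k$.
\end{itemize}
This is possible because the data have at most $\lambda$ values. Thinning out further, we may assume that for each $a<k$ the $a$th term of the walk from $y_\delta$ to $\varepsilon$ is a constant or an increasing function of $\delta$.

Let $\delta<\delta'$ be in $S_\varepsilon$. No interval rises from $y_{\delta'}$ to $y_\delta$ at $\varepsilon$, and only intervals of the form $[a,k)$ can rise in the other direction. Thus $d_\varepsilon(y_{\delta'},y_\delta)=0$ and $d_\varepsilon(y_\delta,y_{\delta'})\leq1$. Both $(x_\delta,y_\delta)$ and $(x_{\delta'},y_{\delta'})$ have type $(p,q)$ at $\varepsilon$. So \eqref{tri} shows that the values claimed in (ii) and (iii) are upper bounds.

The numbers $p$ and $q$ are attained by subintervals of $[0,j)$, on which $y_\delta$ and $y_{\delta'}$ have the same values of $\varphi^\varepsilon$. In addition, $[j,k)$ rises from $x_\delta$ to $y_{\delta'}$ and from $y_\delta$ to $x_{\delta'}$, since its value changes from $\delta$ to $\delta'$. This gives the lower bounds.
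\end{proof}

Fix distinct $r_\alpha\in{}^\lambda2$ for $\alpha<\lambda^+$. For $h:\lambda\to\omega\setminus\{0\}$ define $D^h$ by putting $uv\in D^h$ if $u\neq v$ and $uv\in D_{h(\Delta(r_u,r_v))}$.

\begin{lem}\label{cycle}
Every $X\subseteq\lambda^+$ of size $\lambda^+$ spans a directed cycle in $D^h$.
\end{lem}
\begin{proof}
Lemma \ref{step} turns one family into another. For each large $\varepsilon$ of cofinality $\lambda$, pick $\delta<\delta'$ in $S_\varepsilon$. An \emph{upward step} takes $(x_\delta,y_{\delta'})$ as the pair with index $\varepsilon$, and a \emph{downward step} takes $(x_{\delta'},y_\delta)$.

We always start from a $(0,0)$-family with $\delta<x_\delta=y_\delta\in X$. After the first step the two members of each pair are distinct. We then pass to a stationary subfamily on which $\Delta(r_{x_\delta},r_{y_\delta})$ has a constant value $\mu$, and put $n:=h(\mu)$. In all later steps we first shrink $S_\varepsilon$, keeping its size, so that $r_{y_\delta}\uh(\mu+1)$ is constant on it. Then the new pairs also have first difference $\mu$. Note that $n$ is known after the first step, so the number of steps may depend on it.

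First take $3n$ downward steps and then one upward step. A resulting pair $(x,y)$ has type $(1,3n)$, so $xy\in D^h$. Also $x<y$ by Lemma \ref{step}(i). Since $X$ was arbitrary, \emph{every set of size $\lambda^+$ contains $x<y$ with $xy\in D^h$.}

Now start again and take only upward steps. In each step apply the statement just proved to $\{y_\delta:\delta\in S_\varepsilon\}$. This lets us choose $\delta<\delta'$ with $y_\delta y_{\delta'}\in D^h$. By induction, each pair $(x,y)$ produced is joined by a directed path from $x$ to $y$ in $D^h[X]$. After $3n$ steps, where $n$ is the number fixed in this second run, the pairs have type $(3n,0)$. Then $yx\in D^h$, and this edge closes a directed cycle.
\end{proof}

Given $f$, fix a non-decreasing $h_f:\omega\to\omega\setminus\{0,1\}$ with $h_f(m)\geq f(k)$ for all $k<2^{m+1}$.

\begin{obs}\label{sparse}
Suppose that every vertex $v$ of a digraph is assigned some $r_v\in{}^\omega2$. Suppose also that, for every $m$, each directed cycle on which $r_v\uh m$ is constant has length at least $h_f(m)$. Then the digraph is $f$-sparse: for $2^m\leq k<2^{m+1}$, colour $v$ by $r_v\uh m$.
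\end{obs}

\begin{proof}[Proof of Theorem \ref{walks}]
For the first statement, use Lemmas \ref{girth} and \ref{cycle} with a constant $h\geq n$. For $\lambda=\omega$, we may assume $f(1)\geq n$ and take $h:=h_f$. A directed cycle of $D^h$ on which $r_v\uh m$ is constant lies in $D_{h(m)}$. So Lemma \ref{girth} and Observation \ref{sparse} apply.
\end{proof}

\subsection{Cardinals up to the continuum}

\begin{proof}[Proof of Theorem \ref{slow}]
Suppose that $D$ is $f$-sparse for $f(k)=k$. The product of the countably many witnessing colourings has no monochromatic directed cycle, so $\chi(D)\leq2^{\aleph_0}$. This was observed in Section 3 of \cite{So}.

For the other direction fix $f$ and let $h:=h_f$. The case $\kappa=\aleph_1$ is contained in Theorem \ref{walks}. By compactness, that digraph has a countable subdigraph of infinite dichromatic number, which settles $\kappa=\aleph_0$. For singular $\kappa$ take the disjoint union of the examples for the regular cardinals below $\kappa$. It remains to treat regular $\kappa$ with $\aleph_2\leq\kappa\leq2^{\aleph_0}$.

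Let $S:=\{\delta<\kappa:\cf(\delta)=\omega\}$. By Shelah's club guessing theorem \cite{Sh}, there are increasing cofinal $c_\delta:\omega\to\delta$ for $\delta\in S$ such that every club in $\kappa$ contains the range of some $c_\delta$. Call $X\subseteq S$ \emph{guessing} if such a $\delta$ can always be found in $X$. If $S$ is divided into fewer than $\kappa$ parts, then one part is guessing, since otherwise we could intersect the witnessing clubs.

Partition $\omega$ into consecutive intervals $I_0,I_1,\dots$ with $|I_j|=h(j)$. Define digraphs $E_0\supseteq E_1\supseteq\cdots$ on $S$. Let $\delta\delta'\in E_m$ if for some $j\geq m$ the sequences $c_\delta$ and $c_{\delta'}$ agree below $I_j$, and $c_\delta(i)<c_{\delta'}(i)$ for all but at most one $i\in I_j$.

\begin{lem}\label{ladder}
Every directed cycle of $E_m$ has length at least $h(m)$, and every guessing set spans a directed cycle of $E_m$.
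\end{lem}
\begin{proof}
Let $j\geq m$ be the least index that witnesses an edge of a given directed cycle. That edge increases at least $h(j)-1$ coordinates in $I_j$, and each of them must be decreased by some other edge. No edge of the cycle decreases more than one coordinate in $I_j$. Hence the length is at least $h(j)\geq h(m)$.

Let $X$ be guessing, $L:=|I_0\cup\dots\cup I_m|$ and $T:=\{c_\delta\uh L:\delta\in X\}$. We claim that $T$ is full. For each non-large $s$ of length less than $L$, let $b(s)<\kappa$ bound the $\alpha$ for which $s^\frown\alpha$ is large. Consider the club of those $\gamma$ that exceed $b(s)$ for all such $s$ with terms below $\gamma$. Take $\delta\in X$ with the range of $c_\delta$ inside this club. If the empty sequence were not large, then by induction no $c_\delta\uh i$ with $i\leq L$ would be large. This contradicts $c_\delta\uh L\in T$.

So there is a large $s$ of length $L-h(m)$. Observation \ref{full}(ii) and \eqref{cyc} with $N=h(m)$ now give the cycle.
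\end{proof}

Fix $R\subseteq{}^\omega2$ of size $\kappa$. Define $D$ on $S\times R$ by drawing an edge from $(\delta,r)$ to $(\delta',r')$ if $r\neq r'$ and $\delta\delta'\in E_{\Delta(r,r')}$. A directed cycle on which $r\uh m$ is constant projects to a closed directed walk of $E_m$. By Lemma \ref{ladder} and Observation \ref{sparse}, $D$ is $f$-sparse.

Colour $S\times R$ with fewer than $\kappa$ colours. For each $\delta$ there are distinct $r^0_\delta,r^1_\delta\in R$ such that $(\delta,r^0_\delta)$ and $(\delta,r^1_\delta)$ have the same colour. Name them so that $r^0_\delta(m_\delta)=0$ and $r^1_\delta(m_\delta)=1$ for some $m_\delta<\omega$. On some guessing set $X$ the colour is constant and $m_\delta$ has a constant value $m$.

Take a directed cycle of $E_m[X]$ and traverse it twice. Attach to its successive vertices $\delta$ alternately $r^0_\delta$ and $r^1_\delta$. Consecutive reals differ at $m$, so their first difference is at most $m$. As the digraphs $E_j$ decrease, we obtain a monochromatic closed directed walk in $D$. Therefore $\chi(D)=\kappa$.
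\end{proof}

\subsection{Above the continuum}
A \emph{pattern} $t$ is a list of $\ell\geq2$ distinct increasing sequences $t^j=(t^j_0,\dots,t^j_n)$ of natural numbers, $j<\ell$, with the following properties. We have $t^j_0=0$ for all $j$. Whenever $t^j_i=t^{j'}_{i'}$, we have $i=i'$ and the two sequences agree up to $i$.

A \emph{system} $H$ consists of a finite linear order $L$, its \emph{ground set}, together with a digraph whose vertices are increasing $n$-tuples from $L$. A vertex $w=(w_1,\dots,w_n)$ cuts $L$ into \emph{segments} $L_0,\dots,L_n$, where $L_i$ is the set of those $y$ for which exactly $i$ terms of $w$ are at most $y$. For $y\in L_i$ put $\pi_j(y):=(t^j_i,y)$.

The \emph{amalgam} $H*w$ has ground set $\bigcup_{j<\ell}\pi_j[L]$, ordered lexicographically. Its digraph is the union of the $\ell$ copies $\pi_j[H]$ and the directed cycle $\pi_0(w),\dots,\pi_{\ell-1}(w)$. Let $\mathcal K_t$ be the smallest class that contains the system with $|L|=n$ and one vertex, and is closed under isomorphisms and amalgams.

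Theorem \ref{bound} reduces to the next two lemmas. Indeed, list all patterns in a sequence of length $\omega$. By Lemma \ref{unb} we can choose $F(k)$ so that, for each of the first $k$ patterns $t$, some member of $\mathcal K_t$ has at most $F(k)$ vertices and dichromatic number greater than $k$. By Lemma \ref{emb} this $F$ works.

\begin{lem}\label{unb}
For every pattern $t$, the dichromatic numbers of the members of $\mathcal K_t$ are unbounded.
\end{lem}
\begin{proof}
Suppose that they are all at most $k$. Force with the members of $\mathcal K_t$ whose ground set is a suborder of $\omega_1$. A stronger condition has more points, vertices and edges. By compactness there is a name $\dot c$ for a $k$-colouring of the generic digraph with no monochromatic directed cycle. For each increasing $n$-tuple $s$ from $\omega_1$, choose a condition $p_s$ that has $s$ as a vertex and decides $\dot c(s)$.

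By downward recursion we assign a \emph{label} and a finite set $L_\sigma$ to each increasing sequence $\sigma$ of length at most $n$. For length $n$, the label consists of the isomorphism type of $(p_\sigma,\sigma)$ and the decided colour, and $L_\sigma$ is the ground set of $p_\sigma$. For shorter $\sigma$, Fodor's lemma gives a stationary set $Z_\sigma$ of ordinals $\alpha$ above $\sigma$ on which the label of $\sigma^\frown\alpha$ and the set $L_{\sigma^\frown\alpha}\cap\alpha$ are constant. These constants are the label of $\sigma$ and $L_\sigma$. If $s_{i+1}\in Z_{s\uh i}$ for all $i<n$, then $s$ has the label of the empty sequence, and $L_s\cap s_{i+1}=L_{s\uh i}$ for $i<n$.

Go through the positive numbers occurring in $t$ in increasing order. To $t^j_i$ assign an ordinal $s^j_i\in Z_{(s^j_1,\dots,s^j_{i-1})}$ that lies above $L_\sigma$ for every sequence $\sigma$ of previously chosen ordinals. The definition of a pattern makes this unambiguous. Segment $0$ of $p_{s^j}$ is $L_\varnothing$, and for $i\geq1$ segment $i$ is $L_{s^j\uh i}\setminus s^j_i$. So a segment depends only on $t^j_i$, and the segments are ordered as these numbers are.

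Hence the union of the $p_{s^j}$ and the directed cycle $s^0,\dots,s^{\ell-1}$ is isomorphic to $p_{s^0}*s^0$. It is a condition, and it forces this cycle to be monochromatic, a contradiction.
\end{proof}

\begin{lem}\label{emb}
If $\lambda^{\aleph_0}=\lambda$ and $D$ is a digraph on $\lambda^+$ with $\chi(D)=\lambda^+$, then for some pattern $t$ it contains a copy of the digraph of every member of $\mathcal K_t$.
\end{lem}
\begin{proof}
Definability and types refer to the structure $(H(\theta),\in,\prec,D,\lambda^+)$, where $\theta$ is a large regular cardinal and $\prec$ is a well-order. For $v<\lambda^+$, let $A_v$ be the countable set of ordinals below $\lambda^+$ that are definable from $v$. If $u$ and $v$ have the same complete type, then $\tau(u)\mapsto\tau(v)$, for definable functions $\tau$, is the order isomorphism from $A_u$ to $A_v$.

\emph{A colouring.} Fix injections $e_\alpha:\alpha\to\lambda$ and distinct $r_\alpha\in{}^\lambda2$ for $\alpha<\lambda^+$. Let $\langle\alpha_\xi:\xi<\rho\rangle$ be the increasing enumeration of the closure of $A_v$ in $\lambda^+$, and put $Z:=\{\Delta(r_{\alpha_\xi},r_{\alpha_\zeta}):\xi<\zeta<\rho\}$. Colour $v$ by its complete type together with
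\[ \{\xi:\alpha_\xi\in A_v\},\qquad \langle r_{\alpha_\xi}\uh Z:\xi<\rho\rangle,\qquad \langle e_{\alpha_\zeta}(\alpha_\xi):\xi<\zeta<\rho\rangle. \]
There are at most $\lambda^{\aleph_0}=\lambda$ colours.

Let $u,v$ have the same colour, and let $\beta$ belong to the closures of both $A_u$ and $A_v$. The functions $r_{\alpha_\xi}\uh Z$ are distinct, so $\beta$ has the same index in the two enumerations. Since $e_\beta$ is injective, the enumerations agree up to $\beta$. Thus $A_u\cap(\beta+1)=A_v\cap(\beta+1)$. It follows that $A_u\cap A_v$ is an initial segment of both sets. It also follows that no infinite increasing sequence alternates between $A_u\setminus A_v$ and $A_v\setminus A_u$, because its supremum would be such a $\beta$. So $A_u\cup A_v$ splits into finitely many intervals, each contained in $A_u\cap A_v$, in $A_u\setminus A_v$ or in $A_v\setminus A_u$.

\emph{The pattern.} Take a monochromatic directed cycle $v^0,\dots,v^{\ell-1}$, and let $\Phi$ be the common type of its vertices. Partition the common order type of the sets $A_{v^j}$ into finitely many nonempty intervals. This divides each $A_{v^j}$ into blocks $B^j_0<\dots<B^j_n$. Choose the partition so fine that:
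\begin{itemize}
\item $B^j_0=\{0\}$, and $v^j=\min B^j_{i^*}$ for a fixed $i^*\geq1$;
\item for $j\neq j'$, each $B^j_i$ lies in one of the intervals found above for the pair $v^j,v^{j'}$.
\end{itemize}
Then for any blocks $B^j_i$ and $B^{j'}_{i'}$, either one lies entirely below the other, or they are equal. In the second case $i=i'$ and the earlier blocks are equal too. Hence the ordinals $\min B^j_i$ are ordered like the numbers $t^j_i$ of a pattern $t$. There are definable functions $\tau_i$, independent of $j$, with $\tau_i(v^j)=\min B^j_i$.

\emph{The copies.} Let $H$ be a system with ground set $L$, and let $\phi\in\Phi$. A \emph{$\phi$-copy} of $H$ is an increasing map $\iota:L\to\lambda^+$ such that, writing $x_w:=\iota(w_{i^*})$:
\begin{itemize}
\item for every vertex $w$, the ordinal $x_w$ satisfies $\phi$, and $\tau_i(x_w)=\iota(w_i)$ for $1\leq i\leq n$;
\item $x_wx_{w'}\in D$ for every edge $ww'$ of $H$.
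\end{itemize}
Since $x_w$ determines $w$, this embeds the digraph of $H$ into $D$. We show by induction that each $H\in\mathcal K_t$ has a $\phi$-copy for every $\phi\in\Phi$. For the one-vertex system, use $v^0$.

Suppose that the statement holds for $H$. Fix a vertex $w$ and $\phi\in\Phi$, and let $\psi(x)$ say that $H$ has a $\phi$-copy with $x_w=x$. Then $\psi\in\Phi$. Otherwise $H$ would have a $(\phi\wedge\neg\psi)$-copy, whose $x_w$ would satisfy both $\psi$ and $\neg\psi$.

Let $\iota_j$ be the $\prec$-least $\phi$-copy of $H$ with $x_w=v^j$. For $y\in L$, the ordinal $\iota_j(y)$ belongs to $A_{v^j}$, and its position there does not depend on $j$. Since $\iota_j(w_i)=\min B^j_i$, the map $\iota_j$ sends the segment $L_i$ into $B^j_i$. So $\pi_j(y)\mapsto\iota_j(y)$ is well defined and increasing. It takes the new cycle of $H*w$ to $v^0,\dots,v^{\ell-1}$, and is therefore a $\phi$-copy of $H*w$.
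\end{proof}

\section{Open questions}

\begin{ques}\label{q1}
Is there, for every $f$, a digraph that satisfies $(*_f)$ and has dichromatic number greater than $2^{\aleph_0}$?
\end{ques}

\begin{ques}\label{q2}
Does the first statement of Theorem \ref{walks} hold for every infinite cardinal $\lambda$?
\end{ques}

Question \ref{q1} is a directed form of a question in \cite{LH}. By Theorem \ref{slow}, such digraphs cannot all be $f$-sparse. Theorem \ref{bound} rules out examples whose size and dichromatic number equal $\lambda^+$ with $\lambda^{\aleph_0}=\lambda$, but it does not decide the other cases. We also do not know the best $F$ in Theorem \ref{bound}. By Theorem \ref{all}, it must eventually exceed every iterated exponential.

\end{document}
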